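\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\PP}{\mathsf{P}^1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}{\overline}

\title{Weil numbers in the $\ell$-adic cohomology\\ of rigid spaces, without alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
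Mieda showed that Frobenius lifts act on the compactly supported $\ell$-adic cohomology of a quasi-compact separated rigid space over a local field with eigenvalues that are integral Weil numbers, provided the space is smooth or the field has characteristic $0$. We give a proof that needs no algebraization, alterations, hypercoverings or weight spectral sequence. We fiber a smooth space locally over the projective line and use induction on the dimension, letting the residue field of the ground field grow. The only space for which an integral model is chosen is a curve. The singular case follows from Huber's theorem on tubular neighborhoods.
\end{abstract}

\section{Introduction}
Let $K$ be a non-archimedean local field whose residue field $\F_q$ has characteristic $p$, and let $\ell\neq p$ be a prime. An element $\sigma$ of the Weil group $W_K$ acts on $\ol{\F}_q$ as an integral power of the geometric Frobenius. We call the exponent $n(\sigma)$, and write $W_K^+$ for the set of $\sigma$ with $n(\sigma)\ge 0$. The purpose of this paper is to give a simpler proof of the following theorem of Mieda \cite[Theorem 1.1]{Mi1}.

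\begin{thm}[Theorems \ref{smooth} and \ref{general}]\label{main}
Let $\X$ be a quasi-compact separated rigid space over $K$, and suppose that $\X$ is smooth or that $K$ has characteristic $0$. Let $\alpha\in\ol{\Q}_\ell$ be an eigenvalue of $\sigma\in W_K^+$ on $H^i_c(\X_{\ol K},\Q_\ell)$. Then $\alpha$ is integral over $\Z$, and there is an integer $m\ge0$ such that $|\iota(\alpha)|=q^{n(\sigma)m/2}$ for all isomorphisms $\iota\colon\ol{\Q}_\ell\to\C$.
\end{thm}

The analogue for schemes is due to Ochiai \cite{O}. In the smooth case, Mieda algebraizes $\X$ locally and passes to strictly semistable schemes by de Jong's alterations \cite{dJ} and cohomological descent. He then applies the weight spectral sequence \cite{RZ}, \cite{Sa}. Over $p$-adic fields, Hansen and Zavyalov \cite{HZ} and Lu and Zheng \cite{LZ} have since obtained finer results on weights and slopes; see also \cite{Wu}. The proofs in \cite{HZ} and \cite{LZ} again rest on algebraization, on alterations, and on the nearby cycles of semistable schemes of arbitrary dimension (in \cite{LZ}, through \cite{Z}).

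We use none of these three tools, and we do not use the case of schemes either. Apart from general facts on \'etale cohomology and Galois groups, the smooth case requires Deligne's theorem over finite fields (Theorem \ref{deligne}), semistable reduction for curves (Theorem \ref{ssr}), and the constructibility of $Rf_!$ for smooth $f$ (Theorem \ref{constr}). The first two already underlie the earlier proofs. The third belongs to the foundations of the theory in \cite{Hu1} and says nothing about eigenvalues.

The argument runs as follows. Locally there is a smooth morphism $f$ from $\X$ to the projective line. On a finite covering of the line, the sheaves $R^if_!\Z/\ell$ become constant on the residue discs and annuli of a semistable model. Every stalk of the nearby cycles of $Rf_!\Z/\ell^n$ on this curve is then controlled by the cohomology of a single fiber of $f$. Induction on the dimension applies to these fibers, and Deligne's theorem applies to the special fiber of the curve. To obtain mixedness we must include the stalks at the generic points of the special fiber, so the induction has to allow residue fields of positive transcendence degree. Weights over such fields are discussed in \S\ref{s-weights} and curves in \S\ref{s-curves}. The induction is carried out in \S\ref{s-smooth}, and \S\ref{s-general} deals with singular spaces.

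The closest precedent is the proof by Deligne and Esnault \cite{DE} of integrality for schemes over $K$. They too reduce to a curve, trivialize a sheaf modulo $\ell$, and use semistable reduction. What we add is an induction hypothesis that carries weights, and the observation that the method works directly on the adic line. Enlarging the ground field by localizing at a generic point of the special fiber is a device of Deligne \cite[\S3]{De2}. Weights over finitely generated fields are standard (see \cite{J}), and sections of the Galois group are used to define mixedness of nearby cycles in \cite{HZ}. The reduction in \S\ref{s-general} is Mieda's \cite{Mi1}, \cite{Mi2}, written with finite coefficients.

\bigskip
\noindent\textbf{Notation and Conventions}\ \
Put $\Lambda_n=\Z/\ell^n$. For a field $F$, we write $\ol F$ for an algebraic closure and $G_F$ for $\mathrm{Aut}(\ol F/F)$. A non-archimedean field is complete for a non-trivial valuation of rank one and has residue characteristic $p$. For such a field, $I_F\subset G_F$ is the inertia group, and $\X_{\ol F}$ denotes the base change of $\X$ to the completion of $\ol F$.

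Rigid spaces are regarded as adic spaces and written in sans serif; $\PP$ is the projective line. We use freely the formal properties of $Rf_!$ from \cite[Chapter 5]{Hu1}: composition, base change, excision and boundedness. Let $\X$ be quasi-compact and separated. If the groups $H^*_c(\X_{\ol F},\Lambda_1)$ are finite, then so are all the $H^i_c(\X_{\ol F},\Lambda_n)$. Their limit over $n$ is then finitely generated over $\Z_\ell$, since it is compact and its reduction modulo $\ell$ embeds in $H^i_c(\X_{\ol F},\Lambda_1)$. Tensoring this limit with $\Q$ gives the group $H^i_c(\X_{\ol F},\Q_\ell)$ of \cite{Hu3}.

\section{Weights over finitely generated fields}\label{s-weights}
\begin{para}
This section puts Deligne's theorem into the form needed for the induction. Let $S$ be a scheme of finite type over $\F_p$. A constructible $\Q_\ell$-sheaf on $S$ is \emph{mixed} if, over $\ol{\Q}_\ell$, it is a successive extension of pointwise pure sheaves of integer weights \cite[1.2.2]{De3}. It is \emph{integral} if its Frobenius eigenvalues at all closed points are algebraic integers. Both properties pass to subquotients, to pull-backs and to the Tate twist $(-1)$.
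\end{para}

\begin{thm}[{\cite[Th\'eor\`eme 3.3.1]{De3}, \cite[Th\'eor\`eme 5.2.2]{De1}}]\label{deligne}
If $f$ is a separated morphism of schemes of finite type over $\F_p$, then $R^if_!$ takes mixed integral sheaves to mixed integral sheaves.
\end{thm}

\begin{para}\label{weiltype}
Call a field $k$ of characteristic $p$ \emph{small} if it is purely inseparable over a finitely generated subfield. A \emph{model} of $k$ is a normal integral scheme $S$ of finite type over $\F_p$ whose function field is such a subfield. The generic stalk of a sheaf on $S$ is a representation of $G_k$.

A continuous finite-dimensional $\Q_\ell$-representation of $G_k$ is \emph{of Weil type} if each of its irreducible subquotients is the generic stalk of a mixed integral sheaf on some model of $k$. The generic stalk of any mixed integral sheaf on a model $S$ is of Weil type: shrink $S$ until the sheaf is lisse, and use the surjectivity of $G_k\to\pi_1(S)$. The notion depends only on the perfect closure of $k$, because a model of the perfect closure becomes a model of $k$ after composition with a power of Frobenius.

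A projective system $(V_n)$ of finite $\Lambda_n$-modules with continuous $G_k$-action is \emph{of Weil type} if $V=\varprojlim V_n$ is finitely generated over $\Z_\ell$ and $V\otimes\Q$ is of Weil type. The limit is exact on systems of finite groups. Hence systems of Weil type are stable under subquotients, extensions and the twist $(-1)$.
\end{para}

\begin{prop}\label{weil2}
Let $B$ be a separated scheme of finite type over a small field $k$, and let $(\cF_n)$ be a projective system of sheaves of $\Lambda_n$-modules on $B$. Suppose that
\begin{itemize}
\item there is a finite stratification of $B$, independent of $n$, on whose strata every $\cF_n$ is locally constant;
\item for every point $y\in B$, closed or not, $(\cF_{n,\ol y})$ is a system of Weil type for $G_{k(y)}$.
\end{itemize}
Then the system $\bigl(H^i_c(B_{\ol k},\cF_n)\bigr)$ is of Weil type for every $i$.
\end{prop}

\begin{proof}
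By excision and noetherian induction, we may replace $B$ by any non-empty open subscheme of $B_{\mathrm{red}}$. So let $B$ be normal and integral, with every $\cF_n$ locally constant. Then $(\cF_n)$ is a system of finite $\pi_1(B)$-modules whose limit $\cF$ is finitely generated over $\Z_\ell$. It is therefore pro-isomorphic to $(\cF/\ell^n)$, and $\varprojlim H^i_c(B_{\ol k},\cF_n)$ is the finitely generated module $H^i_c(B_{\ol k},\cF)$.

Apply the hypothesis at the generic point and shrink $B$. Each irreducible subquotient of the lisse sheaf $\cF\otimes\Q$ then has the form $u^*\cG$, where $u\colon B\to S'$ is a morphism to a model of $k(B)$ and $\cG$ is mixed and integral. It suffices to treat $u^*\cG$. Since $k$ is the union of its finitely generated subrings, $B$ and $u$ descend to a separated morphism of finite type $f\colon B_0\to S$, with $S$ a model of $k$, and a morphism $u_0\colon B_0\to S'$. Now $H^i_c(B_{\ol k},u^*\cG)$ is the generic stalk of $R^if_!u_0^*\cG$, which is mixed and integral by Theorem \ref{deligne}.
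\end{proof}

\begin{cor}\label{descent}
Let $k'/k$ be a finite extension of small fields. A system of $G_k$-modules that is of Weil type for $G_{k'}$ is of Weil type for $G_k$.
\end{cor}

\begin{proof}
It embeds in the system induced from its restriction. The latter is of Weil type by the case $B=\Spec k'$ of Proposition \ref{weil2}.
\end{proof}

\section{Sheaves on curves}\label{s-curves}
\begin{para}
We now study nearby cycles on curves, over fields chosen so that there is no inertia action to keep track of. Call a non-archimedean field $F$ \emph{inertia-free} if its residue field $k$ is small and all its finite extensions are unramified. Such a field is perfect, its value group is divisible, and $G_F=G_k$. Its finite extensions are again inertia-free.
\end{para}

\begin{lem}\label{fields}
Let $L$ be a non-archimedean field with small residue field $k$.
\begin{enumerate}
\item[(i)] Let $H\subset G_L$ be a closed subgroup that maps isomorphically onto an open subgroup of $G_k$. Then the completion $F$ of $\ol L^H$ is inertia-free, with $G_F=H$ and residue field $\ol k^H$.
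\item[(ii)] If $|L^\times|$ is divisible, then $I_L$ is a pro-$p$ group, and some closed subgroup of $G_L$ maps isomorphically onto $G_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The field $\ol L^H$ is perfect and henselian, with Galois group $H$, inertia group $H\cap I_L=1$ and residue field $\ol k^H$. Completion changes none of this.

(ii) The tame quotient of $I_L$ is $\Hom(|\ol L^\times|/|L^\times|,\ol k^\times)$, which is trivial. As $\mathrm{cd}_p\,G_k\le1$, every extension of $G_k$ by a pro-$p$ group splits \cite[I.3.4 and II.2.2]{Se}.
\end{proof}

\begin{para}\label{stalks}
For the rest of this section, $F$ is inertia-free with residue field $k$. Let $\Y$ be the rigid space attached to a smooth projective curve over $F$. A \emph{semistable model} is a proper flat model $Y$ over $\mathcal O_F$ whose geometric special fiber $Y_{\ol s}$ is reduced with at worst nodes. Specialization gives a morphism $\lambda\colon\Y_{\text{\'et}}\to (Y_s)_{\text{\'et}}$. Since $\ol F$ is a union of unramified extensions, $R\lambda_*$ commutes with passage from $F$ to $\ol F$. In particular, for $M\in D^b(\Y,\Lambda_n)$ we have
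\begin{equation}\label{leray}
H^i(\Y_{\ol F},M)=H^i(Y_{\ol s},R\lambda_*M).
\end{equation}
The stalks of $R\lambda_*M$ are computed on the fibers of $\lambda$ \cite[3.5.8--3.5.11]{Hu1}. Explicitly:
\begin{enumerate}
\item[(a)] Over a generic point $y$ of $Y_s$ lies a single point $\eta\in\Y$, which has rank one. Its completed residue field $L$ has value group $|F^\times|$ and residue field $k(y)$, and $(R\lambda_*M)_{\ol y}=R\Gamma(I_L,M_{\ol\eta})$. As $I_L$ is a pro-$p$ group, $(R^i\lambda_*M)_{\ol y}=H^i(M_{\ol\eta})^{I_L}$.
\item[(b)] For a closed point $\ol y$ of $Y_{\ol s}$, let $T\subset\Y_{\ol F}$ be its inverse image, regarded as a pseudo-adic space; it is the closure of an open disc or annulus. Then $(R^i\lambda_*M)_{\ol y}=H^i(T,M)$.
\end{enumerate}
We also need the classical calculation for constant coefficients.
\begin{enumerate}
\item[(c)] In (b), after a finite extension of $F$ and compatibly in $n$, we have $H^0(T,\Lambda_n)=\Lambda_n$, and $H^1(T,\Lambda_n)\cong\Lambda_n(-1)$ if $\ol y$ is a node. All other $H^i(T,\Lambda_n)$ vanish.
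\end{enumerate}
Indeed, these groups are the stalks of the usual nearby cycles \cite[Theorem 3.5.13]{Hu1}. At a smooth point, (c) is local acyclicity. A node is \'etale locally given by $uv=a$, so we may take it to be the node of a model of the projective line whose special fiber consists of two lines. There (c) is read off from the exact sequence of vanishing cycles, in which the specialization map on $H^2$ is the sum $\Lambda_n(-1)^2\to\Lambda_n(-1)$.

By (a) and (c), $R\lambda_*\Lambda_1=\Lambda_1$ on the smooth locus of $Y_s$. Call a sheaf on $T$ \emph{unipotent} if it is a finite successive extension of copies of $\Lambda_1$. Unipotent sheaves are locally constant. Since $T$ is connected, they are stable under kernels, cokernels and extensions.
\end{para}

\begin{lem}\label{tube}
In the situation of \ref{stalks}\,(b), enlarge $F$ so that (c) holds and some $x\in\Y(F)$ specializes to $\ol y$. If the cohomology sheaves of $M$ are unipotent on $T$, there is a $G_F$-equivariant exact sequence, functorial in $M$ and compatible with change of $n$,
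\[
H^{i-1}(M_{\ol x})(-1)\longrightarrow H^i(T,M)\longrightarrow H^i(M_{\ol x}).
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the maximal pro-$\ell$ quotient of $\pi_1(T,\ol x)$. The group $G_F$ acts on it, and $\Hom(\Gamma,\Lambda_n)=H^1(T,\Lambda_n)$. By (c), $\Gamma$ is procyclic, and is either trivial or isomorphic to $\Z_\ell(1)$. The maps $H^j(\Gamma,\Lambda_1)\to H^j(T,\Lambda_1)$ are thus bijective for all $j$, both sides being zero for $j\ge2$.

A unipotent sheaf $\cF$ corresponds to a $\Gamma$-module $\cF_{\ol x}$, and the five lemma gives $H^j(T,\cF)=H^j(\Gamma,\cF_{\ol x})$. So $H^0(T,\cF)$ is contained in $\cF_{\ol x}$, the group $H^1(T,\cF)=\Hom\bigl(\Gamma,(\cF_{\ol x})_\Gamma\bigr)$ is a quotient of $\cF_{\ol x}(-1)$, and the higher groups vanish. The lemma follows from the spectral sequence $H^a(T,\mathcal H^b(M))\Rightarrow H^{a+b}(T,M)$.
\end{proof}

\begin{thm}[Semistable reduction for curves]\label{ssr}
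Given finitely many quasi-compact open subsets of $\Y$, there is, after a finite extension of $F$, a semistable model $Y$ for which each of them is the inverse image of an open subset of $Y_s$.
\end{thm}

\begin{proof}
The subsets come from some model by \cite[Lemma 4.4]{BL2}. After a finite extension, every model is dominated by a semistable one; see \cite[\S7]{BL1} and \cite{T}.
\end{proof}

\begin{para}
Recall that a sheaf of $\Lambda_1$-modules on $\PP$ is \emph{constructible} if every point lies in a locally closed constructible subset on which the sheaf is locally constant with finite stalks \cite[Definition 2.7.2]{Hu1}. Constructible subsets are the finite Boolean combinations of quasi-compact open subsets. We say that a complex is \emph{constant} on a subset if all its cohomology sheaves are. A \emph{Galois covering} of $\PP$ is a smooth projective curve $\Y$, possibly disconnected, with an action of a finite group $G$ and an identification $\Y/G=\PP$.
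\end{para}

\begin{prop}\label{cover}
Let $M\in D^b(\PP,\Lambda_1)$ have constructible cohomology sheaves. After a finite extension of $F$, there are a Galois covering $g\colon\Y\to\PP$, a semistable model $Y$, and a finite stratification of $Y_s$, such that $g^*M$ is constant on $\lambda^{-1}(W)$ for every stratum $W$.
\end{prop}

\begin{proof}
Let $x\in\PP$. Choose a locally closed constructible set $Z\ni x$, and an \'etale morphism $\U\to\PP$ with a point $u$ over $x$, such that $M$ is constant on the inverse image of $Z$ in $\U$. The extension of completed residue fields at $u$ is finite and separable. If $x$ is a classical point, it is generated by a root of a separable polynomial over $F$. Otherwise $F(t)$ is dense in the completed residue field of $x$, and by Krasner's lemma the extension is generated by a root of a separable polynomial over $F(t)$. In either case, let $g_x\colon\Y_x\to\PP$ be the normalization of the line in the splitting field of this polynomial over $F(t)$. The curve $\Y_x$ is smooth because $F$ is perfect.

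Let $z\in g_x^{-1}(x)$. At a point over $(u,z)$, the \'etale morphism $\U\times_{\PP}\Y_x\to\Y_x$ induces an isomorphism of completed residue fields, so it is a local isomorphism there. Hence some quasi-compact open neighborhood $\V_z$ of $z$ maps to $\U$ over $\PP$, and $g_x^*M$ is constant on $\V_z\cap g_x^{-1}(Z)$. As $g_x$ is closed, there is a quasi-compact open neighborhood $\V$ of $x$ whose inverse image is covered by the finitely many $\V_z$. Put $Z_x=Z\cap\V$. Then $g_x^{-1}(Z_x)$ is a finite union of locally closed constructible sets on which $g_x^*M$ is constant.

The constructible topology of $\PP$ is compact, so finitely many $Z_x$ cover $\PP$. Let $g\colon\Y\to\PP$ be a Galois covering dominating the corresponding $\Y_x$. Then $\Y$ is a finite union of locally closed constructible sets on which $g^*M$ is constant. Apply Theorem \ref{ssr} to the quasi-compact open sets that define them.
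\end{proof}

\section{Smooth case}\label{s-smooth}
\begin{para}
Here $K$ may have any characteristic. We deduce the smooth case of Theorem \ref{main} from a statement over inertia-free fields, and then prove that statement by induction.
\end{para}

\begin{thm}\label{smooth}
The conclusion of Theorem \ref{main} holds for every smooth quasi-compact separated rigid space $\X$ over $K$.
\end{thm}

\begin{prop}\label{key}
Let $F$ be an inertia-free field with residue field $k$, and let $\X$ be a smooth quasi-compact separated rigid space over $F$. Then for every $i$ the system $\bigl(H^i_c(\X_{\ol F},\Lambda_n)\bigr)$ is of Weil type for $G_F=G_k$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{key} implies Theorem \ref{smooth}]
Suppose that $r=n(\sigma)>0$. The composite $\widehat\Z\to G_K\to G_{\F_q}=\widehat\Z$, where the first map sends $1$ to $\sigma$, is multiplication by $r$. So the closed subgroup $H$ generated by $\sigma$ maps isomorphically onto $G_{\F_{q^r}}$, with $\sigma$ going to the geometric Frobenius. Apply Proposition \ref{key} to $\X_F$, where $F$ is the field attached to $H$ by Lemma \ref{fields}\,(i). The only model of $\F_{q^r}$ is its spectrum. Hence $\alpha$ is an algebraic integer, all of whose complex conjugates have absolute value $q^{rm/2}$ for one integer $m$. The norm of $\alpha$ is a non-zero integer, so $m\ge0$.

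If $n(\sigma)=0$, then $\alpha$ is a root of unity and we take $m=0$. Indeed, by Grothendieck's monodromy theorem \cite[Appendix]{ST}, $I_K$ acts quasi-unipotently on every continuous finite-dimensional $\Q_\ell$-representation of $G_K$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.2.2]{Hu1}}]\label{constr}
If $f$ is a smooth separated quasi-compact morphism of rigid spaces over a non-archimedean field, then the sheaves $R^if_!\Lambda_1$ are constructible. In particular, $H^i_c(\X_{\ol F},\Lambda_1)$ is finite when $\X$ is smooth, separated and quasi-compact.
\end{thm}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on $d=\dim\X$, for all $F$ at once. By Corollary \ref{descent}, we may replace $F$ by a finite extension whenever we wish. This settles the case $d=0$, so let $d>0$.

\medskip
\emph{Step 1: fibering over a curve.}
The space $\X$ is a finite union of quasi-compact open subsets that are \'etale over polydiscs, and their intersections are of the same kind. By the Mayer--Vietoris spectral sequence, we may assume that $\X$ is \'etale over a polydisc of dimension $d$. The first coordinate is then a smooth morphism $f\colon\X\to\PP$ of relative dimension $d-1$. By Theorem \ref{constr}, we can apply Proposition \ref{cover} to $Rf_!\Lambda_1$. We obtain a Galois covering $g\colon\Y\to\PP$ with group $G$, and a semistable model $Y$ with stratified special fiber.

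Let $\X'=\X\times_{\PP}\Y$, with projections $h\colon\X'\to\X$ and $f'\colon\X'\to\Y$. The group $G$ acts transitively on the geometric fibers of the finite morphism $h$. Summation over $G$ therefore defines a map $h_*\Lambda_n\to\Lambda_n$, whose composite with $\Lambda_n\to h_*\Lambda_n$ is multiplication by $|G|$. Thus $H^i_c(\X_{\ol F},\Q_\ell)$ embeds in $H^i_c(\X'_{\ol F},\Q_\ell)$, and it is enough to treat $\X'$.

Put $M_n=Rf'_!\Lambda_n$ and $\cF^b_n=R^b\lambda_*M_n$. Since $\Y$ is proper, \eqref{leray} gives a spectral sequence
\[
E_2^{a,b}=H^a(Y_{\ol s},\cF_n^b)\Longrightarrow H^{a+b}_c(\X'_{\ol F},\Lambda_n).
\]
It remains to check that each system $(\cF^b_n)_n$ on the proper curve $Y_s$ satisfies the two hypotheses of Proposition \ref{weil2}.

\medskip
\emph{Step 2: uniformity in $n$.}
By construction, $M_1=g^*Rf_!\Lambda_1$ is constant over each stratum of $Y_s$. Since $R\lambda_*\Lambda_1=\Lambda_1$ on the smooth locus, the sheaves $\cF_1^b$ are locally constant with finite stalks on a dense open subset of $Y_s$. The distinguished triangles
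\[
M_1\longrightarrow M_{n+1}\longrightarrow M_n\longrightarrow M_1[1]
\]
show that all the $\cF^b_n$ are locally constant on the same subset. Its complement is finite, so the first hypothesis holds. The same triangles show that the cohomology sheaves of every $M_n$ are unipotent on each fiber $T$ as in \ref{stalks}\,(b).

\medskip
\emph{Step 3: closed points.}
Let $y\in Y_s$ be closed. By Corollary \ref{descent}, we may enlarge $F$ and choose $x\in\Y(F)$ as in Lemma \ref{tube}. That lemma and base change give compatible exact sequences
\[
H_c^{b-1}(\X'_{\ol x},\Lambda_n)(-1)\longrightarrow\cF^b_{n,\ol y}\longrightarrow H_c^b(\X'_{\ol x},\Lambda_n).
\]
The fiber $\X'_x$ is smooth, quasi-compact and separated over $F$, of dimension less than $d$. By induction the outer systems are of Weil type, and hence so is the middle one.

\medskip
\emph{Step 4: generic points.}
Let $y\in Y_s$ be a generic point, and take $\eta$ and $L$ as in \ref{stalks}\,(a). Then
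\[
\cF^b_{n,\ol y}=H^b_c(\X'_{\ol\eta},\Lambda_n)^{I_L}.
\]
By Lemma \ref{fields}, there is an inertia-free extension $F'$ of $L$, with residue field the perfect closure of $k(y)$, such that $G_{F'}\subset G_L$ maps isomorphically onto $G_{k(y)}$. The space $\X'_\eta\otimes_LF'$ is smooth, quasi-compact and separated over $F'$, of dimension less than $d$. By induction, $\bigl(H^b_c(\X'_{\ol\eta},\Lambda_n)\bigr)$ is of Weil type for $G_{F'}=G_{k(y)}$. So is its subsystem $(\cF^b_{n,\ol y})$, and the second hypothesis is verified.
\end{proof}

\section{General case}\label{s-general}
\begin{para}
From now on $K$ has characteristic $0$. Following \cite{Mi1}, we remove the singular locus. The next theorem of Huber allows us to remove a neighborhood of it instead, so that what remains is quasi-compact.
\end{para}

\begin{thm}[{\cite[Theorem 2.5]{Hu2}}]\label{tubular}
Let $\X$ be an affinoid rigid space over $K$, and let $\mathsf Z$ be the zero locus of $h_1,\dots,h_r\in\mathcal O(\X)$. For $\varepsilon\in|K^\times|$, consider the closed constructible subset
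\[
S_\varepsilon=\{x\in\X_{\ol K}\mid |h_j(x)|<\varepsilon\text{ for all }j\},
\]
regarded as a pseudo-adic space. If $\varepsilon$ is small enough, then $H^i_c(S_\varepsilon,\Lambda_1)\to H^i_c(\mathsf Z_{\ol K},\Lambda_1)$ is bijective for all $i$.
\end{thm}

\begin{thm}\label{general}
Let $K$ have characteristic $0$, and let $\X$ be any quasi-compact separated rigid space over $K$. Then the groups $H^i_c(\X_{\ol K},\Lambda_n)$ are finite, and the conclusion of Theorem \ref{main} holds for $\X$.
\end{thm}

\begin{proof}
We use induction on $\dim\X$, starting from the empty space. By Mayer--Vietoris we may take $\X$ affinoid, and we may also take it reduced. Since $K$ has characteristic $0$, the non-smooth locus $\mathsf Z$ is a closed analytic subset of smaller dimension. Choose equations $h_j$ for $\mathsf Z$, and choose $\varepsilon$ as in Theorem \ref{tubular}. By the five lemma, the same $\varepsilon$ works for all the coefficient rings $\Lambda_n$.

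The open subset $\U=\bigcup_j\{|h_j|\ge\varepsilon\}$ of $\X$ is quasi-compact and smooth, and $\U_{\ol K}$ is the complement of $S_\varepsilon$. Excision therefore gives compatible $G_K$-equivariant exact sequences
\[
H^i_c(\U_{\ol K},\Lambda_n)\longrightarrow H^i_c(\X_{\ol K},\Lambda_n)\longrightarrow H^i_c(\mathsf Z_{\ol K},\Lambda_n).
\]
The outer groups are finite, by Theorem \ref{constr} and by induction. So the middle groups are finite, and the sequence stays exact in the limit. An eigenvalue of $\sigma$ on $H^i_c(\X_{\ol K},\Q_\ell)$ thus comes either from $\U$, where Theorem \ref{smooth} applies, or from $\mathsf Z$, where the induction hypothesis applies.
\end{proof}

\end{document}
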